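\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cl}{\overset{\mathcal{L}}{\to}}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Rate-optimal estimation without a balance condition for an ergodic
diffusion with observation noise of unknown law}
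\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ergodic diffusion is observed $n$ times, with step $h$, under additive centred
noise of unknown law. We construct estimators of the noise variance, the diffusion
parameter and the drift parameter which are asymptotically normal and independent
whenever $h\to0$ and $nh\to\infty$. No further relation between $n$ and $h$ is
needed, and the noise need not be symmetric or have a density. The drift estimator
has the efficient variance. The rate for the diffusion parameter is never slower
than the rate $(nh^{1/2})^{1/2}$ of local means. It equals
$(nh^{\gamma/(2+\gamma)})^{1/2}$ for noise with independent components of Hellinger
exponent $\gamma\in(0,2]$, and this is optimal even when the noise law is known.
The estimating functions add a simulated path to the data in such a way that
exchanging it with the latent path reverses their sign.
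\end{abstract}

\section{Introduction}

Let $X$ be an ergodic diffusion in $\R^d$ which solves
\begin{equation}
\dd X_t=b(X_t,\beta)\,\dd t+a(X_t,\alpha)\,\dd W_t,\qquad X_0=x_0\in\R^d,
\end{equation}
with $W$ a $d$-dimensional standard Wiener process. The parameter
$\theta=(\alpha,\beta)$ ranges over a product $\Theta=\Theta_1\times\Theta_2$ of
compact convex subsets of $\R^{d_1}$ and $\R^{d_2}$, and its true value
$\theta^\star$ is an interior point. The data are
\begin{equation}
Y_i=X_{ih}+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $h=h_n\to0$ and $T:=nh\to\infty$. The errors $\epsilon_i$ are i.i.d.\ and
independent of $X$. Their law $F$ is unknown, with mean zero and variance matrix
$\Lambda$. The aim is to estimate $(\Lambda,\alpha,\beta)$.

Favetto \cite{Fa14,Fa16} treated this model with local means of the data. Nakakita
and Uchida \cite[Theorem 3.1.3]{NU17} proved that estimators based on $k_n$ local
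means are jointly asymptotically normal and independent, with rates $\sqrt n$,
$\sqrt{k_n}$ and $\sqrt{nh}$. The theory was developed further in
\cite{NU19,NU18,KNU}. In that theorem the noise is symmetric, the rate for $\alpha$
is at best $(nh^{1/2})^{1/2}$, and a balance condition at least as strong as
$nh^{3/2}\to0$ is required.

On a fixed time interval this rate corresponds to $n^{1/4}$, which is optimal in
Gaussian models \cite{GJ01,O18}. It is not optimal for all noise laws. Bibinger,
Jirak and Rei\ss\ \cite{BJR} showed that $n^{1/3}$ is the optimal rate for
integrated volatility under one-sided errors whose density jumps at the boundary.
Their estimator uses local minima and a moment function which depends on the noise
law, and they left its limit distribution open. Bibinger \cite{B24} obtained
central limit theorems for spot volatility at slightly suboptimal rates; see
\cite{BGJ} for an extension of this noise model.

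A long time span creates an additional obstacle. To beat local means one needs
nonlinear local statistics, whose bias depends on the fine structure of the unknown
law $F$. Without a balance condition, $n$ may grow faster than every power of
$1/h$, so no expansion of that bias to finite order is accurate enough. We overcome
this obstacle and improve the theorem of \cite{NU17} as follows.
\begin{enumerate}
\item Joint asymptotic normality and independence hold for every centred noise law
with finite moments, with no balance condition (Theorem \ref{thm:main}).
\item The same estimator of $\alpha$ adapts its rate to the Hellinger modulus of
the noise. For uniform or centred exponential noise the rate is $(nh^{1/3})^{1/2}$.
All rates $(nh^{s})^{1/2}$ with $0<s\le1/2$ occur, with no logarithmic loss
(Theorem \ref{thm:rate}). A variant reaches $\sqrt n$ when $F$ has an atom
(Proposition \ref{pro:atom}).
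\item These rates are optimal, even if $F$ and $\beta$ are known (Theorem
\ref{thm:lower}). For $d=1$, the rate of local means is optimal if and only if $F$
has finite Fisher information.
\end{enumerate}
Our conditions on $a$ and $b$ are stronger than those of \cite{NU17}, and we do not
obtain the optimal constant for $\alpha$; see Section 5.

The main device is the antisymmetric statistic \eqref{eq:D}. It is related to the
cross-relation method of blind channel identification \cite{XLTK} and to the
addition of simulated errors in \cite{CS94}. We also borrow characteristic
functions as a tool for volatility estimation \cite{TT12}, deconvolution kernels
\cite{SC90}, the smoothing of data in location estimation \cite{GLPV}, and the
Hellinger method for likelihood ratios \cite{IH81}. The lower bound reveals the
latent path on a grid, as in \cite{BJR}, and does so at all dyadic scales.

Section 2 introduces the local statistics and the assumptions. The results are
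stated in Section 3 and illustrated in Section 4. Section 5 lists what remains
open, and Section 6 contains the proofs.

\section{Local phases, notations and assumptions}

\subsection{Local phases}

Let $p$ be a multiple of $4$. A \emph{local phase} with frequency $u\in\R^d$ is a
measurable function $\chi:(\R^d)^{p/4}\to\mathbf C$ such that $|\chi|\le1$ and
\[
\chi(y_1+x,\dots,y_{p/4}+x)=e^{\ii u^Tx}\chi(y_1,\dots,y_{p/4}).
\]
For instance, one may take $e^{\ii u^Tt(y)}$, where $t(y)$ is a local mean,
minimum or midrange.

A \emph{cell} is a set of $2p$ consecutive indices $i_0+1,\dots,i_0+2p$. With
$o=i_0+p/2$, it contains the three ordered sets
\[
\sA=(o-k)_{k=1}^{p/4},\qquad \sB=(o+k)_{k=1}^{p/4},\qquad \sC=(o+p+k)_{k=1}^{p/4}.
\]
We write $Y_\sA=(Y_i)_{i\in\sA}$, $X_\sA=(X_{ih})_{i\in\sA}$, and so on. Given a
second, independent path $X'$, put
\begin{equation}\label{eq:D}
D=\re\Big[\overline{\chi(Y_\sA+X'_\sA)}\,
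\big\{\chi(Y_\sC+X'_\sB)-\chi(Y_\sB+X'_\sC)\big\}\Big].
\end{equation}
Exchanging $X$ with $X'$, and $\epsilon_\sB$ with $\epsilon_\sC$, turns $D$ into
$-D$. Hence $D$ is centred if $X'$ has the law of $X$, whatever $F$ and $\chi$ are.

The statistic $D$ also detects a wrong diffusion coefficient. Let
$\mu(S,\mathsf b)=\E\chi((S^{1/2}W_{kh}+kh\mathsf b+\epsilon_k)_k)$ and
$\mu(S)=\mu(S,0)$. If $X$ and $X'$ are Brownian motions with variance matrices
$S,S'$ and drifts $\mathsf b,\mathsf b'$, then independence of increments and time
reversal on $\sA$ give
\begin{equation}\label{eq:BM}
\E D=\re\Big[\overline{\mu(S+S',-\mathsf b-\mathsf b')}\,\mu(S+S',\mathsf b+\mathsf b')
\big\{e^{ph(\ii u^T\mathsf b-u^TSu/2)}-e^{ph(\ii u^T\mathsf b'-u^TS'u/2)}\big\}\Big].
\end{equation}
We shall therefore look for the smallest $p$ which admits local phases with
$|u|\asymp(ph)^{-1/2}$ and $|\mu|$ bounded below.

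\subsection{Notations and assumptions}

\begin{enumerate}
\item $A^{\otimes2}=AA^T$ and $c=a^{\otimes2}$. An omitted parameter is set to its
true value.
\item $\nu_\theta$ is the invariant density, $\nu=\nu_{\theta^\star}$ and
$\nu(g)=\int g\nu\,\dd x$.
\item $\ell=\lceil\log(1/h)\rceil$, $m=\lceil h^{-1/2}\rceil$, $L=\ell^2m$,
$\tau=Lh$ and $\delta=\sqrt\tau$. For a given $p$ we always write $r=\sqrt{ph}$.
\item For a law or a density $P$,
$H_P^2(t)=\frac12\int(\sqrt{\dd P}-\sqrt{\dd P(\cdot-t)})^2$. The function $H_P$ is
even and subadditive, and convolution does not increase it.
\item A \emph{modulus} is a continuous function $\omega:(0,1]\to(0,\infty)$ such
that $\omega(t)/t^{\gamma_0}$ is nondecreasing for some $\gamma_0\in(0,2]$. Its
\emph{critical size} $p_n$ is defined by
\begin{equation}\label{eq:pn}
p_n\,\omega\big(\sqrt{p_nh}\big)=1 .
\end{equation}
For $\omega(t)=t^\gamma$ this gives $p_n=h^{-\gamma/(2+\gamma)}$.
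\end{enumerate}

The following conditions are in force throughout.
\begin{enumerate}
\item[(A1)] $a$ and $b$ are $C^\infty$ in $(x,\theta)$. The matrix $a$ is
symmetric, uniformly positive definite, and bounded together with all its
derivatives. We fix $\bar c$ with $c\le\bar cI_d$. The derivative $\partial_xb$ is
bounded, and all derivatives of $b$ have polynomial growth, uniformly in $\beta$.
\item[(A2)] $\limsup_{|x|\to\infty}\sup_\beta x^Tb(x,\beta)/|x|<0$. The density
$\nu_\theta(x)$ is $C^\infty$ in $(x,\theta)$, and it decays with all its
derivatives faster than any power of $|x|$, uniformly in $\theta$.
\item[(A3)] $c(\cdot,\alpha)\ne c(\cdot,\alpha^\star)$ for $\alpha\ne\alpha^\star$,
and $b(\cdot,\beta)\ne b(\cdot,\beta^\star)$ for $\beta\ne\beta^\star$. The
functions $\partial_{\alpha_j}c(\cdot,\alpha^\star)$ are linearly independent, and
so are the functions $\partial_{\beta_j}b(\cdot,\beta^\star)$.
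\item[(A4)] $F$ is centred and has moments of all orders.
\item[(AH)] $h\to0$ and $nh\to\infty$.
\end{enumerate}
The next condition is used only to evaluate the rate. The estimator does not
depend on it.
\begin{enumerate}
\item[(N$_\omega$)] $\Lambda$ is nonsingular, the coordinates of
$\Lambda^{-1/2}\epsilon_1$ are independent, and the law $P$ of each of them
satisfies $H_P^2(t)\asymp\omega(t)$ on $(0,1]$, where $\omega$ is a modulus.
\end{enumerate}
Independence of these coordinates is also assumed in \cite{NU17}.

\section{Main results}

\subsection{Adaptive estimation}

The observations up to time $T'=2+T/\ell$ form the \emph{training sample}. Those
after time $T'+\sqrt T$ form the \emph{main sample}. The construction involves two
sufficiently large constants: $\bar u$, which is absolute, and $k_0$, which depends
only on $d_1+d_2$. Ties are broken measurably. If some step is undefined, the
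estimators are given arbitrary fixed values.

\medskip\noindent\textbf{Choice of the local phases.}
Let $\tilde\Lambda$ be the average of $\frac12(Y_{i+1}-Y_i)^{\otimes2}$ over the
time interval $[0,1]$. If $\tilde\Lambda\ge\ell^{-1}I_d$, let $v_1,\dots,v_d$ be
the columns of $\tilde\Lambda^{-1/2}$, normalised to length one. Otherwise take the
coordinate vectors.

Let $\mathcal P$ be the set of powers of $2$ in $[\ell^{k_0},\ell h^{-1/2}]$. For
$p\in\mathcal P$, a \emph{candidate} $(q,u,\rho,g)$ consists of
\begin{itemize}
\item an integer $1\le q\le p/(4d)$ and a number $u\in h\mathbf Z$ with
$1/5\le ru\le\bar u$;
\item a number $\rho\in\{0,1,1/2,\dots,1/\ell\}$;
\item a histogram density $g$ on the grid $rh^{1/32}\mathbf Z$, supported in
$[-h^{-1/32},h^{-1/32}]$, whose bin masses are multiples of $1/\lceil h^{-2}\rceil$.
\end{itemize}
With $\sgn z=z/|z|$ and $\sgn0=0$, set
\[
\chi^\circ(y)=\sgn\int e^{\ii ut}\prod_{i=1}^qg(y_i-t)\,\dd t,\qquad y\in\R^q .
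\]
Let $\zeta_i$ have the density $g_0(x)\propto\sinc^4(x+\pi/4)+\sinc^4(x-\pi/4)$,
where $\sinc x=\sin x/x$. Let $\mathcal N_i$ be standard normal and $\tilde W$ a
scalar Wiener process, all of these being independent. For $1\le l\le d$, $s\ge0$
and $k_i=l+(i-1)d$, the function
\[
\chi^{l,s}(y)=\E\,\chi^\circ\big((v_l^Ty_{k_i}+r\zeta_i+\rho\mathcal N_i
+\sqrt s\,\tilde W_{k_ih})_{i\le q}\big),\qquad y\in(\R^d)^{p/4},
\]
is a local phase with frequency $uv_l$.

Cut the time interval $[1,1+h^{1/8}]$ into cells. The candidate is \emph{accepted}
for $(p,l)$ if, for every $s\in h\mathbf Z\cap[0,3\bar c]$, the average of
$\re[\overline{\chi^{l,s}(Y_\sA)}\chi^{l,s}(Y_\sB)]$ over these cells is at least
$0.9$. Let $\hat p_n$ be the smallest $p\in\mathcal P$ for which every $l$ has an
accepted candidate. Take $p=\hat p_n$, and for each $l$ select an accepted candidate
with the smallest $q$. For $\kappa=(l,k)$, $l\le k$, define
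\[
\chi_\kappa=\chi^{l,\bar c}\quad(l=k),\qquad
\chi_\kappa=\chi^{l,\bar c}\chi^{k,\bar c}\quad(l<k).
\]
We write $u_\kappa$, $\mu_\kappa$ and $D_\kappa$ for the associated quantities of
Section 2.1.

\medskip\noindent\textbf{A localising kernel.}
Let $\hat\psi$ be the logarithm, near $0$, of the empirical characteristic function
of the training sample, minus its linear part at $0$. Define $\psi_\theta$ in the
same way from $\nu_\theta$. Fix a real even $\phi\in C_c^\infty(\R^d)$ which equals
$1$ near $0$, and put
\begin{equation}\label{eq:K}
K(z,\theta)=(2\pi)^{-d}\int e^{\ii\xi^Tz}\phi(\xi)
\exp\Big\{m(\psi_\theta-\hat\psi)\Big(\frac{\xi}{\delta m}\Big)\Big\}\dd\xi .
\end{equation}
This real kernel will keep the simulated path close to the latent one.

\medskip\noindent\textbf{Estimating functions.}
Cut the main sample into $N\sim n/L$ \emph{blocks} of $L$ observations. In a block,
the first three groups of $m$ indices and the last one are called \emph{pilots}.
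Averages over them are written $\bar Y_1,\dots,\bar Y_4$, and likewise for $X$,
$X'$ and $\epsilon$. Between the third and the fourth pilot we place
$J=\lfloor(L-4m)/(2p)\rfloor$ cells, and $D_{\kappa,i}$ is the value of $D_\kappa$
on the $i$th of them.

Let $\E'_{x',\theta}$ denote integration, for fixed data, over a diffusion $X'$ with
parameter $\theta$ which starts from $x'$ at the beginning of the block. For a
weight $w$ and a function $D$ of both paths and the noise, set
\begin{equation}\label{eq:bracket}
\langle w,D\rangle(\theta)=\int\nu_\theta(x')\,\E'_{x',\theta}\Big[
\delta^{-d}K\Big(\frac{\bar Y_1-\bar X'_1}{\delta},\theta\Big)\,
w\Big(\frac{\bar Y_2+\bar X'_2}{2},\theta\Big)D\Big]\dd x' .
\end{equation}
We use the weights
\[
w_\kappa(x,\theta)=\tfrac12r^2\big(u_\kappa^T\partial_{\alpha_j}c(x,\alpha)u_\kappa\big)_{j\le d_1},
\qquad
w_0(x,\theta)=\frac{\phi(x/R_n)}{\nu_\theta(x)}\,\partial_\beta b(x,\beta)^Tc(x,\alpha)^{-1}.
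\]
Here $R_n\to\infty$ so slowly that $w_0$ and each of its derivatives are $O(\ell)$
in supremum norm. This choice involves only the known model. The estimating
function of a block is $G=(G^\alpha,G^\beta)$, where
\[
G^\alpha=\sum_\kappa\Big\langle w_\kappa,\frac1J\sum_{i=1}^JD_{\kappa,i}\Big\rangle,
\qquad
G^\beta=\Big\langle w_0,\frac{(\bar Y_4-\bar Y_3)-(\bar X'_4-\bar X'_3)}{\tau}\Big\rangle .
\]
If $Z$ is a quantity attached to a block, $\mathbb P_NZ$ denotes its average over
the $N$ blocks.

To choose among the zeros of $\mathbb P_NG$ we need initial estimators. Let
$\check Y_j$ be the means of consecutive groups of $m$ observations of the main
sample, and let $\Delta=mh$. In the spirit of \cite{Z96}, put
$Q_j=\Delta^{-1}\{(\check Y_{j+2}-\check Y_j)^{\otimes2}-(\check Y_{j+1}-\check Y_j)^{\otimes2}\}$.
Let $\tilde\alpha_n$ and $\tilde\beta_n$ minimise, respectively,
\[
\sum_j|Q_j-c(\check Y_{j-1},\alpha)|^2\qquad\text{and}\qquad
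\sum_j|\Delta^{-1}(\check Y_{j+1}-\check Y_j)-b(\check Y_{j-1},\beta)|^2 .
\]

\begin{lemma}\label{lem:init}
Under (A1)--(A4) and (AH), $\tilde\alpha_n-\alpha^\star=o_P(h^{1/4})$ and
$\tilde\beta_n-\beta^\star=o_P(1)$.
\end{lemma}

Among the zeros of $\mathbb P_NG$ with $|\alpha-\tilde\alpha_n|\le h^{1/4}$, let
$\hat\theta_n=(\hat\alpha_n,\hat\beta_n)$ be one which minimises
$|\beta-\tilde\beta_n|$. Let $\hat\Lambda_n$ be the average of
$\frac12(Y_{i+1}-Y_i)^{\otimes2}$ over the main sample, minus
\[
\frac12\int\nu_{\hat\theta_n}(x')\,\E'_{x',\hat\theta_n}\big[(X'_h-x')^{\otimes2}\big]\dd x' .
\]
Finally, with $\hat B_n=\partial_\alpha\mathbb P_NG^\alpha(\hat\theta_n)$, define
\begin{gather*}
\hat V_n=\frac{L}{\hat p_n}\,\mathbb P_N\big(\hat B_n^{-1}G^\alpha(\hat\theta_n)\big)^{\otimes2},
\qquad
\mathcal I=\nu\big(\partial_\beta b^Tc^{-1}\partial_\beta b\big),\\
\mathcal W=\Var\big(\vech\epsilon_1^{\otimes2}\big)
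+\Var\big(\tfrac12\vech(\epsilon_1\epsilon_2^T+\epsilon_2\epsilon_1^T)\big).
\end{gather*}

\begin{theorem}\label{thm:main}
Assume (A1)--(A4) and (AH). There is a constant $C$ such that
$P(\hat p_n\le Ch^{-1/2})\to1$. The matrices $\hat V_n$ and $\hat V_n^{-1}$ are
bounded in probability, and
\[
\begin{bmatrix}
\sqrt n\,\vech(\hat\Lambda_n-\Lambda)\\[2pt]
\sqrt{n/\hat p_n}\;\hat V_n^{-1/2}(\hat\alpha_n-\alpha^\star)\\[2pt]
\sqrt{nh}\,(\hat\beta_n-\beta^\star)
\end{bmatrix}
\cl N\left(\mathbf 0,
\begin{bmatrix}\mathcal W&O&O\\O&I_{d_1}&O\\O&O&\mathcal I^{-1}\end{bmatrix}\right).
\]
\end{theorem}

\begin{remark}
For the noise laws of \cite{NU17}, $\mathcal W$ is the matrix $W_1$ of that paper.
The matrix $\mathcal I^{-1}$ is the efficiency bound for $\beta$ when there is no
noise \cite{Go02}.
\end{remark}

\subsection{Rates of convergence and their optimality}

\begin{theorem}\label{thm:rate}
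Assume (A1)--(A4) and (AH).
\begin{enumerate}
\item[(i)] Under (N$_\omega$), there is $C$ such that
$P(p_n/C\le\hat p_n\le Cp_n)\to1$, with $p_n$ given by \eqref{eq:pn}. Thus the rate
of $\hat\alpha_n$ is $\sqrt{n/p_n}$.
\item[(ii)] If $\Lambda$ is nonsingular and each coordinate of
$\Lambda^{-1/2}\epsilon_1$ has infinite Fisher information for location, then
$\hat p_n=o_P(h^{-1/2})$.
\item[(iii)] If $F$ has an atom, then $P(\hat p_n\le2\ell^{k_0})\to1$.
\end{enumerate}
\end{theorem}

A variant of the construction removes the logarithm in (iii).

\begin{proposition}\label{pro:atom}
Under (A1)--(A4) and (AH), there is an estimator $\alpha_n^\circ$, not depending on
$F$, such that $\sqrt n(\alpha_n^\circ-\alpha^\star)=O_P(1)$ whenever $F$ has an
atom.
\end{proposition}

Let $P_\alpha$ be the law of the data under $(\alpha,\beta^\star,F)$.

\begin{theorem}\label{thm:lower}
Assume (A1), (A2), (AH), and that $H_F^2(t)\le C\omega(|t|)$ for $0<|t|\le1$, where
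$\omega$ is a modulus. There is $\eta>0$ with the following property. For every
unit vector $e$, with $\alpha_n=\alpha^\star+2\eta\sqrt{p_n/n}\,e$, and for all
estimators $\check\alpha_n$, which may depend on $F$ and $\beta^\star$,
\[
\liminf_{n\to\infty}\max_{\alpha\in\{\alpha^\star,\alpha_n\}}
P_\alpha\big(|\check\alpha_n-\alpha|\ge\eta\sqrt{p_n/n}\big)\ge\frac14 .
\]
For arbitrary $F$ the same holds with $p_n=1$.
\end{theorem}

\begin{corollary}\label{cor}
The rate of $\hat\alpha_n$ is optimal under (N$_\omega$), and that of
$\alpha_n^\circ$ is optimal when $F$ has an atom. For $d=1$, the rate
$(nh^{1/2})^{1/2}$ is optimal if and only if $F$ has finite Fisher information.
\end{corollary}

\begin{remark}
The bounds in the proofs are uniform for true values near $\theta^\star$. The upper
bounds therefore also hold along any sequence of true values tending to
$\theta^\star$, including the sequence in Theorem \ref{thm:lower}.
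\end{remark}

\section{Examples}

Conditions (A1) and (A2) hold for Ornstein--Uhlenbeck models with drift
$\mathsf b-\mathsf Mx$, provided $\mathsf M+\mathsf M^T$ and the constant matrix $a$
are positive definite on $\Theta$. For $d=1$ the second part of (A2) follows from
the first and (A1), since $\nu_\theta\propto c^{-1}\exp\int2b/c$.

Let the coordinates of $\Lambda^{-1/2}\epsilon_1$ be independent, standardised
versions of a gamma law with shape $\gamma$, or of the law with density
proportional to $(1-x^2)^{\gamma-1}$ on $(-1,1)$. Splitting the Hellinger integral
at distance $2t$ from an endpoint of the support gives
$H^2(t)\asymp t^\gamma+t^2\int_t^1x^{\gamma-3}\dd x$. We obtain the following
optimal rates.
\begin{center}
\begin{tabular}{l|c|c}
noise&$\omega(t)$&rate for $\alpha$\\\hline
finite Fisher information (Gaussian, Laplace, $\gamma>2$)&$t^2$&$(nh^{1/2})^{1/2}$\\
$\gamma=2$&$t^2\log(e/t)$&$(n\sqrt{h\log(1/h)})^{1/2}$\\
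$0<\gamma<2$&$t^\gamma$&$(nh^{\gamma/(2+\gamma)})^{1/2}$\\
uniform or centred exponential ($\gamma=1$)&$t$&$(nh^{1/3})^{1/2}$\\
any law with an atom (estimator $\alpha_n^\circ$)&&$n^{1/2}$
\end{tabular}
\end{center}
The second family is symmetric, so it satisfies the noise assumption of
\cite{NU17}. The gain is therefore polynomial in $1/h$ already for laws covered
there.

\section{Conclusion}

Neither a balance condition nor knowledge of the noise law is needed for a joint
central limit theorem at the optimal rates. Several points are not settled here. We
do not claim that $\hat V_n$ is the smallest possible variance. Theorem
\ref{thm:main} covers all laws satisfying (A4), but optimality of the rate is
proved only in the cases of Corollary \ref{cor}. Unlike \cite{NU17}, we require a
bounded diffusion coefficient, infinitely smooth coefficients and condition (A2).
Lastly, the search over histograms is finite but very large, so a practical version
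would need a shorter list of local phases.

\section{Proofs}

The letter $C$ denotes constants, and $\|\cdot\|_k$ is the $L^k(P)$ norm. Bounds
stated for this norm hold for every $k$. The symbol $\ell^C$ stands for a bound
$C\ell^j$, where $j$ depends only on the number of derivatives taken. That number
is bounded in terms of $d_1+d_2$. We can thus fix $k_0\ge4$ so that each such bound
satisfies
\begin{equation}\label{eq:slack}
\ell^C=o(\sqrt p),\qquad p\in\mathcal P .
\end{equation}

By (A1) and (A2), $\mathcal V(x)=\exp(\eta\sqrt{1+|x|^2})$ is a Lyapunov function
for small $\eta>0$. Hence, by \cite{DMT},
$|\E_xg(X_t)-\nu(g)|\le Ce^{-t/C}\mathcal V(x)$ for $|g|\le\mathcal V$, uniformly in
the true parameter. In particular, all moments of $X_t$ are bounded in $t$, and the
stationary process is exponentially mixing. We obtain bounds which are uniform in a
parameter from $L^2$ bounds on derivatives, through Sobolev's inequality.

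\subsection{Smoothed noise and existence of local phases}

Derivatives of a function of $z=(z_i)$ are measured as multilinear forms for the
norm $|z|_\infty=\max_i|z_i|$.

\begin{lemma}\label{lem:smooth}
Let $f$ be the convolution of any law on $\R$ with the density of $r\zeta_1$. Put
$I_f=\int f'^2/f$ and $\lambda=r^2I_f$. Then, with constants depending only on $j$:
\begin{enumerate}
\item[(i)] $\lambda\le C$, and $\int(f^{(j)})^2/f\le C\lambda r^{-2j}$ for $j\ge1$.
\item[(ii)] There is a symmetric random variable $V$ with
$H_f^2(t)=\E(1-\cos tV)$, $\E V^2=I_f/4$ and
$\E V^4=\int((\sqrt f)'')^2\le C\lambda r^{-4}$. Consequently
\begin{equation}\label{eq:Hexp}
I_ft^2/8-t^4\E V^4/24\le H_f^2(t)\le I_ft^2/8 .
\end{equation}
\item[(iii)] If $|\chi^\circ|\le1$ on $\R^q$, the $j$th derivative of
$\Phi(z)=\int\chi^\circ(y)\prod_if(y_i-z_i)\,\dd y$ is bounded by
$C(1+q\lambda)^{j/2}r^{-j}$.
\end{enumerate}
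\end{lemma}

\begin{proof}
(i) We have $g_0(x)\asymp(1+|x|)^{-4}$ and $|g_0'|\le Cg_0$. Hence $|f'|\le Cf/r$,
which gives $\lambda\le C$, and $f(x-ry)\le C(1+|y|)^4f(x)$. The Fourier transform
of $g_0$ vanishes outside $[-4,4]$. Let $\varphi$ be a Schwartz function whose
transform is $1$ on that interval. Then
$f^{(j)}(x)=r^{1-j}\int\varphi^{(j-1)}(y)f'(x-ry)\dd y$, so
\[
\frac{|f^{(j)}(x)|}{\sqrt{f(x)}}\le Cr^{1-j}\int|\varphi^{(j-1)}(y)|(1+|y|)^2
\frac{|f'(x-ry)|}{\sqrt{f(x-ry)}}\,\dd y .
\]
Minkowski's inequality gives the claim.

(ii) Let the density of $V$ be the normalised squared modulus of the Fourier
transform of $\sqrt f$. The identities follow from Plancherel's theorem. The bound
follows from (i), from $|f'|\le Cf/r$, and from
$((\sqrt f)'')^2\le f''^2/f+f'^4/f^3$.

(iii) Let $y_i$ be i.i.d.\ with density $f$. The $j$th derivative in a direction
$z'$ equals $\E[\chi^\circ(z+y)\sum_I\Xi_I]$. Here $I\subset\{1,\dots,q\}$,
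$1\le|I|\le j$, and $\Xi_I$ is a linear combination, with coefficients depending
only on the $j_i$, of the products
\[
\prod_{i\in I}(z_i')^{j_i}f^{(j_i)}(y_i)/f(y_i),\qquad j_i\ge1,\quad\sum j_i=j .
\]
The factors are centred, so the $\Xi_I$ are orthogonal. By (i),
$\E\Xi_I^2\le C\lambda^{|I|}(|z'|_\infty/r)^{2j}$. Summation over $I$ and
polarisation finish the proof.
\end{proof}

We shall also use that a centred density $f$ with variance $\sigma^2$ satisfies
\begin{equation}\label{eq:Hvar}
H_f^2(t)\ge t^2/(8\sigma^2+2t^2),\qquad I_f\ge\sigma^{-2}.
\end{equation}
Indeed, apply the Cauchy--Schwarz inequality to
$t=\int(x-t/2)\{f(x-t)-f(x)\}\dd x$, and then let $t\to0$.

From now on $f$ is the density of $v^T\epsilon_1+\rho\mathcal N_1+r\zeta_1$, where
$|v|=1$, $\rho\le1$ and $p\in\mathcal P$. The quantities $\lambda$ and $\Phi$ refer
to this $f$. Let $\eta_0\le10^{-3}$ be a small absolute constant. Choose $R$,
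depending only on $\Lambda$, such that every such $f$ has mass at most $\eta_0$
outside $[-R,R]$. Consider the condition
\begin{equation}\label{eq:star}
H_f^2(t)\ge A_1^{-1}\lambda\min\{(t/r)^2,(t/r)^{\gamma_0}\},\qquad0<t\le2R .
\end{equation}

\begin{lemma}\label{lem:exist}
Suppose that either
\begin{enumerate}
\item[(a)] $q=\lceil8\ell/(\eta_0\lambda)\rceil$, or
\item[(b)] \eqref{eq:star} holds and $q=\lceil A/\lambda\rceil$, where
$A=A(A_1,\gamma_0)$ is large enough.
\end{enumerate}
If $q\le p/(4d)$ and $n$ is large, uniformly in $v$, $\rho$ and $p$, then some
candidate $(q,u,\rho,g)$ satisfies $|\Phi(0)|\ge0.97$.
\end{lemma}

\begin{proof}
\textbf{(Step 1):} Let $y_1,\dots,y_q$ be i.i.d.\ with density $f$, and let
$Z(t)=\prod_i\{f(y_i-t)/f(y_i)\}^{1/2}$. Then $\E Z(t)\le e^{-qH_f^2(t)}$,
$\E Z(t)^2=1$ and $\E Z'(t)^2=qI_f/4$. For an interval $\mathcal J\ni t_0$ we have
$\sup_{\mathcal J}Z^{3/2}\le Z(t_0)^{3/2}+\frac32\int_{\mathcal J}Z^{1/2}|Z'|$. The
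Cauchy--Schwarz inequality therefore gives, for $|\mathcal J|\le r$,
\begin{equation}\label{eq:LR}
P\Big(\sup_{\mathcal J}Z\ge1\Big)\le(1+\sqrt{q\lambda})\sup_{\mathcal J}e^{-qH_f^2/2}.
\end{equation}
Let $\hat t$ be the smallest maximiser of $Z$ on $[y_1-R,y_1+R]$. It is translation
equivariant. If $|y_1|\le R$, then $Z(\hat t)\ge1$ and $|\hat t|\le2R$.

\textbf{(Step 2):} We find $u$ with $1/4\le ru\le\bar u-1$ and
$\E\cos u\hat t\ge0.99$.

In case (b), apply \eqref{eq:LR} to the intervals $\pm[jr/10,(j+1)r/10]$, $j\ge1$,
intersected with $[-2R,2R]$. For large $A$ the resulting series is less than
$\eta_0$. Thus $P(|\hat t|\ge r/10)\le2\eta_0$, and $u=1/r$ works.

In case (a), cover $[-2R,2R]$ by $O(h^{-1/2})$ intervals of length
$\sqrt{\eta_0}\,r$. If such an interval meets $\{H_f^2>\eta_0\lambda\}$, then
$H_f^2\ge\eta_0\lambda/4$ on it, by subadditivity and \eqref{eq:Hexp}. For that
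interval the right side of \eqref{eq:LR} is $O(\sqrt\ell\,h)$. Hence
$P(H_f^2(\hat t)>\eta_0\lambda)\le2\eta_0$ for large $n$. Let $U$ be a sum of
$k=\lceil1/\lambda\rceil$ independent copies of $V$, independent of $\hat t$. Since
$\E\cos Ut=(1-H_f^2(t))^k$ and $1\le k\lambda\le C$,
\[
\E(1-\cos U\hat t)\le\E\min\{1,kH_f^2(\hat t)\}\le C\eta_0,\qquad
\E(rU)^2\ge\tfrac14,\qquad\E(rU)^4\le C,
\]
with absolute constants. By the Paley--Zygmund and Markov inequalities,
$P(1/4\le r|U|\le\bar u-1)$ is bounded below by an absolute positive constant when
$\bar u$ is large. For small $\eta_0$, some value of $|U|$ in this range works.

\textbf{(Step 3):} Round $u$ to $h\mathbf Z$. This changes $\E e^{\ii u\hat t}$ by
$O(h)$. Next, average $f$ over the bins of length $rh^{1/32}$. On each bin, the
square root of the average lies between the extreme values of $\sqrt f$. The
squared Hellinger error is thus at most $\lambda h^{1/16}=o(1/q)$. The mass outside
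the allowed bins is $O(r^3+h)=o(1/q)$, by (A4), the tail of $g_0$, and
$q\le p\le\ell h^{-1/2}$. Rounding the bin masses costs $O(h)$ in total variation.
So there is an allowed histogram $g$ for which $g^{\otimes q}$ and $f^{\otimes q}$
are at total variation distance $o(1)$.

Let $\chi$ be any function on $\R^q$ with $|\chi|\le1$ and
$\chi(y+x)=e^{\ii ux}\chi(y)$. Writing $y=y'-t$ with $y_1'=0$, we get
\[
\int\chi\,g^{\otimes q}=\int\chi(y')\,
\overline{\int e^{\ii ut}\prod_ig(y_i'-t)\dd t}\;\dd y_2'\cdots\dd y_q' .
\]
The modulus of this expression is largest for $\chi=\chi^\circ$. Comparison with
$\chi=e^{\ii u\hat t}$ gives $|\Phi(0)|\ge0.99-o(1)$.
\end{proof}

\subsection{Characteristics of the selected phases and of the kernel}

We have $\tilde\Lambda-\Lambda=O_P(\sqrt h)$, so $(v_l)$ converges in probability to
a basis of $\R^d$. We condition on the past up to time $1$, and take $v=v_l$ in the
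definition of $f$. Put $\Phi_\kappa(z)=\E\chi_\kappa((z_k+\epsilon_k)_k)$.

\begin{proposition}\label{pro:select}
Given $A_1$ and $\gamma_0$, there is $A_2$, depending otherwise only on the
coefficients of the diffusion, such that the following statements hold with
probability tending to one.
\begin{enumerate}
\item[(i)] For all $(p,l)$, a candidate is accepted if $p\lambda\ge\ell^3$ for
$\rho=0$, or if \eqref{eq:star} and $p\lambda\ge A_2$ hold for some allowed $\rho$.
\item[(ii)] $\hat p_n\le Ch^{-1/2}$.
\item[(iii)] The $j$th derivatives of $\chi_\kappa$ and $\Phi_\kappa$ are bounded
by $Cp^{j/2}r^{-j}$ and $\ell^Cr^{-j}$, respectively.
\item[(iv)] $|\mu_\kappa(S)|\ge3/4$ for $0\le S\le2\bar cI_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a given $p$, the number of candidates and of values of $(l,s)$ is at most
$\exp(C\ell h^{-1/16}/r)$. There are at least $h^{1/8}/(3r^2)$ training cells, and
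$r\le\sqrt\ell\,h^{1/4}$. Apply the Azuma--Hoeffding inequality and a union bound.
With probability tending to one, every average in the acceptance rule is then within
$10^{-3}$ of the average of the conditional means given the past at the start of
each cell. We may also assume that $|X_t|\le\ell$ and $|X_t-X_1|\le h^{1/20}$ for
$t\in[1,1+h^{1/8}]$.

Each conditional mean equals $\E\re[\overline{\Phi(z^-)}\Phi(z^+)]$, where
\[
z_i^\pm=v_l^T(X_{(o\pm k_i)h}-X_{oh})+\sqrt s\,\tilde W^\pm_{k_ih}
\]
and $\tilde W^\pm$ are independent. Under the conditional law,
$\E|z^\pm|_\infty\le C\sqrt{qh}$.

(i) Take the candidate of Lemma \ref{lem:exist}. By Lemma \ref{lem:smooth}(iii),
each conditional mean is at least $0.97^2-C\{(1+q\lambda)q/p\}^{1/2}$. In case (a)
with $p\lambda\ge\ell^3$, the subtracted term is $O(\ell^{-1/2})$. In case (b) it is
at most $0.02$ if $A_2$ is large. In both cases $q\le p/(4d)$, and the candidate is
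accepted.

(ii) Fix $\rho>0$. The ratios $\rho f'/f$ and $\rho^2f''/f$ are conditional
expectations of fixed polynomials in $\mathcal N_1$. Hence $I_f\le\rho^{-2}$ and
$\E V^4\le C\rho^{-4}$. By \eqref{eq:Hexp} and \eqref{eq:Hvar}, we have
$H_f^2(t)\ge I_ft^2/9$ on an interval $[0,t_0]$ which does not depend on $n$. On
$[t_0,2R]$, $H_f^2$ is bounded below, whereas $\lambda t/r=rI_ft\to0$. Therefore
\begin{equation}\label{eq:gauss}
\text{for fixed $\rho>0$ and large $n$, \eqref{eq:star} holds with $A_1=9$ and $\gamma_0=1$.}
\end{equation}
For $\rho=1$ we have $p\lambda=p^2hI_f\ge p^2h/C$, and (i) applies.

(iii) Let $\lambda_0$ be the value of $\lambda$ for $\rho=0$, so that
$\lambda\le\lambda_0$ for every $\rho$. If $p\lambda_0<\ell^3$, then
$q\lambda_0<\ell^3$. If $p\lambda_0\ge\ell^3$, then the candidate of case (a) is
accepted, and minimality of the selected $q$ gives $q\lambda_0\le C\ell$. So the
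selected candidates always satisfy $q\lambda\le\ell^3$. Phases with different $l$
use disjoint observations, so $\Phi_\kappa$ is the product of the corresponding
means. Lemma \ref{lem:smooth}(iii) now gives the bound for $\Phi_\kappa$. The same
lemma, applied to the density of $r\zeta_1$ alone, gives the bound for
$\chi_\kappa$.

(iv) For the selected candidate put $\mu^l(s)=\E\Phi((\sqrt s\,\tilde W_{k_ih})_i)$.
Since $q\lambda\le\ell^3$, we have $|\mu^l(s)-\mu^l(s')|\le\ell^C|s-s'|^{1/2}$. For
the same reason, replacing $X$ on a training cell by a Brownian motion with
variance matrix $c(X_1)$ changes the conditional mean by at most
$\ell^C(r+h^{1/20})$. After this replacement the mean is
$|\mu^l(s+v_l^Tc(X_1)v_l)|^2$. Acceptance thus implies $|\mu^l|\ge0.94$ on
$[\bar c,3\bar c]$. This settles $\kappa=(l,l)$, for which
$\mu_\kappa(S)=\mu^l(\bar c+v_l^TSv_l)$. For $l<k$, rotate the two factors so that
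their means are positive, and use
\[
1-\re(zz')\le2(1-\re z)+2(1-\re z'),\qquad|z|,|z'|\le1 .
\]
This gives $|\mu_\kappa(S)|\ge0.76$.
\end{proof}

Let $\widehat F$ be the characteristic function of $F$. Let $K^\star$ be the kernel
\eqref{eq:K} at $\theta^\star$, with $\hat\psi$ replaced by its target
$\psi=\psi_{\theta^\star}+\log\widehat F$. Let $K^\circ$ be the even kernel obtained
by deleting the factor $\exp\{\cdots\}$ from \eqref{eq:K}. Since
$\E e^{\ii\xi^T\bar\epsilon_1/\delta}=\widehat F(\xi/(\delta m))^m$,
\begin{equation}\label{eq:deconv}
\E K^\star(z+\bar\epsilon_1/\delta)=K^\circ(z).
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernels $K(\cdot,\theta)$, $K^\star$ and $K^\circ$ have integral one and first
moment zero. In every Schwartz seminorm, $K-K^\circ$ and its $\theta$-derivatives
are $O_P(\ell^{-2})$ uniformly in $\theta$, and
$K(\cdot,\theta^\star)-K^\star=O_P(\sqrt{\ell/T})$.
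\end{lemma}

\begin{proof}
The functions $\psi_\theta$, $\hat\psi$ and $\psi$ vanish at $0$ together with
their gradients. For $\psi$ this uses that $F$ is centred. The first claim follows.

By exponential ergodicity, the empirical characteristic function differs from that
of $F*\nu$ by $O(T'^{-1/2})$ in $L^2$, and so does each derivative. Sobolev's
inequality makes this uniform on the unit ball. Only arguments of size
$O(h^{1/4})$ occur in \eqref{eq:K}, and there both functions are close to $1$. So
on that set all derivatives of $\hat\psi-\psi$ are $O_P(T'^{-1/2})$.

If a function $\varphi$ and its gradient vanish at $0$, then on the support of
$\phi$ each derivative of $\xi\mapsto m\varphi(\xi/(\delta m))$ is at most
$C/(\delta^2m)\le C\ell^{-2}$ times a bound for finitely many derivatives of
$\varphi$. Apply this to $\psi_\theta-\hat\psi$, to its $\theta$-derivatives and to
$\hat\psi-\psi$, and invert the Fourier transform.
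\end{proof}

Given the past up to time $T'$, the law of the main sample is within $o_P(1)$ of
the stationary law in total variation. In Sections 6.3--6.6 we may therefore take
$X$ to be stationary. We also regard $p$, $v_l$, $\chi_\kappa$ and $K$ as
non-random sequences such that $(v_l)$ is a uniformly nondegenerate basis and the
bounds above hold with $O$ in place of $O_P$. A conclusion valid along all such
sequences holds uniformly over the training outcomes which satisfy these bounds.
Those outcomes have probability arbitrarily close to one, so the conclusion holds
unconditionally. Note that now $r\le Ch^{1/4}$ and $J\sim L/(2p)$.

\subsection{Expansion of the estimating functions}

We consider one block and let it start at time $0$. If $Z$ is a function of
$(X,W,\epsilon)$ on a block, the covariance inequality for mixing sequences gives
\begin{equation}\label{eq:mix}
\Var(\mathbb P_NZ)\le C\|Z\|_4^2/T .
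\end{equation}
For small real $\varsigma$, let $U=U^{x,\theta,\varsigma}$ solve
\begin{equation}\label{eq:U}
\dd U_t=\varsigma\,b(x+\varsigma U_t,\beta)\dd t+a(x+\varsigma U_t,\alpha)\dd W_t,
\qquad U_0=0,\quad t\le2 .
\end{equation}
Then $x+\varsigma U_t$ is the diffusion at time $\varsigma^2t$, driven by the
rescaled Wiener process. By (A1) and the standard theory of stochastic flows, $U$
is smooth in $(x,\theta,\varsigma)$. The supremum over $t$ of each derivative has
$L^k$ norm at most $C(1+|x|)^C$.

A function of $(x,y,\theta)$ is called \emph{tame} if it and its derivatives are
bounded by $\ell^C(1+|x|+|y|)^C$. In pointwise $O(\cdot)$ bounds such polynomial
factors are understood.

Let $Q$ be a fixed polynomial in finitely many increments of the rescaled Wiener
process which drives $X$ on a cell. Let $\Gamma^Q_\kappa(x,y,\theta)$ be the mean of
$D_\kappa Q$ when $X$ and $X'$ start the cell from $x$ and $y$, with parameters
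$\theta^\star$ and $\theta$. Write $\Gamma_\kappa$ when $Q=1$. The \emph{frozen}
version is the same mean for driftless Brownian motions with variance matrices
$c(x,\alpha^\star)$ and $c(y,\alpha)$. Put
\[
\mathsf m_\kappa(x)=|\mu_\kappa(2c(x))|^2e^{-r^2u_\kappa^Tc(x)u_\kappa/2},\qquad
B_n=\sum_\kappa\int\mathsf m_\kappa w_\kappa^{\otimes2}\,\nu^2\,\dd x ,
\]
and $\Theta_n=\{|\alpha-\alpha^\star|\le2h^{1/4}\}\times\Theta_2$. By Proposition
\ref{pro:select}(iv), $1/C\le\mathsf m_\kappa\le1$. The vectors $ru_\kappa$ consist
of a bounded, uniformly nondegenerate basis and its pairwise sums. Hence
$\sum_\kappa(r^2u_\kappa^TSu_\kappa)^2\asymp|S|^2$ for symmetric $S$. By (A3),
$B_n$ and $B_n^{-1}$ are bounded.

\begin{lemma}\label{lem:cell}
$\Gamma_\kappa^Q$ is tame. It differs from its frozen version by $O(\ell^Cr)$, and
the same holds for derivatives. Uniformly on $\Theta_n$,
\begin{align}
|\Gamma_\kappa(x,x,\alpha^\star,\beta)|+|\partial_\beta\Gamma_\kappa(x,x,\alpha^\star,\beta)|
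&=O(\ell^Ch^{1/2}),\label{eq:Gb}\\
\partial_\alpha\Gamma_\kappa(x,x,\theta)
&=\mathsf m_\kappa(x)w_\kappa(x)^T+O(\ell^Ch^{1/4}).\label{eq:Ga}
\end{align}
Moreover, $\Gamma_\kappa(x,x,\theta^\star)=0$.
\end{lemma}

\begin{proof}
Integrating over the noise replaces $\chi_\kappa$ by $\Phi_\kappa$ in \eqref{eq:D}.
The result is unchanged when either path is translated. So the paths may be replaced
by $rU^{x,\theta^\star,\varsigma}$ and $rU'^{\,y,\theta,\varsigma}$, with
$\varsigma=r$. Treat $\varsigma$ as a free variable. By Proposition
\ref{pro:select}(iii) the mean is tame, also with respect to $\varsigma$, and
$\varsigma=0$ gives the frozen version. This proves the first claims, and
\eqref{eq:Ga} follows by differentiating \eqref{eq:BM}.

Now let $y=x$ and $\alpha=\alpha^\star$. For $\beta=\beta^\star$ the mean vanishes
for every $\varsigma$, by the exchange of paths in Section 2.1. Its value at
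$\varsigma=0$ does not depend on $\beta$. By \eqref{eq:U}, its first
$\varsigma$-derivative at $0$ depends on $\beta$ only through the derivative of
\eqref{eq:BM} in $\mathsf b'$, taken at $S=S'$ and $\mathsf b=\mathsf b'=0$. That
derivative is the real part of a purely imaginary quantity, hence zero. So for every
$\beta$ the mean and its first $\varsigma$-derivative vanish at $0$. Taylor's
formula and $r^2\le Ch^{1/2}$ give \eqref{eq:Gb}.
\end{proof}

\begin{lemma}\label{lem:loc}
In \eqref{eq:bracket}, let $K$ be any kernel which is bounded in the Schwartz space
with its $\theta$-derivatives, has constant integral $k^\circ$, and has first moment
zero. Let $w$ and $\Psi$ be tame, and let $\sigma$ be a measure on $[0,\tau]$ with
mass $|\sigma|\le1$. Then
\[
\Big\langle w,\int\Psi(X_t,X_t',\theta)\sigma(\dd t)\Big\rangle
=k^\circ|\sigma|\,\nu_\theta(X_0)w(X_0,\theta)\Psi(X_0,X_0,\theta)+\mathcal R(\theta),
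\]
where $\mathcal R$ and each of its $\theta$-derivatives satisfy
\begin{equation}\label{eq:R}
\|\mathcal R\|_k\le\ell^Ch^{1/4},\qquad\|\E[\mathcal R\mid X_0]\|_k\le\ell^Ch^{1/2},\qquad
\|\mathbb P_N\mathcal R-\E\mathcal R\|_2\le\ell^Cn^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_0=x$ and $e_j=\bar\epsilon_j$, and substitute $x'=x+e_1+\delta z$. Put
$U=U^{x,\theta^\star,\delta}$ and $U'=U'^{\,x',\theta,\delta}$. The bracket becomes
\begin{multline}\label{eq:subst}
\int\E'\Big[K(\bar U_1-z-\bar U_1',\theta)\,\nu_\theta(x')\,
w\Big(\frac{x+x'+e_2+\delta\bar U_2+\delta\bar U_2'}{2},\theta\Big)\\
\times\int\Psi(x+\delta U_{t/\tau},x'+\delta U'_{t/\tau},\theta)\sigma(\dd t)\Big]\dd z .
\end{multline}
Keep the kernel and the rescaled times fixed, and regard $(\delta,e_1,e_2,\theta)$
as free variables. Gronwall's lemma gives
\[
\sup_t|U_t'|\le C\delta^2|z|+C(1+|x|+|e_1|)+C\sup_t\Big|\int_0^ta\,\dd W'\Big| .
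\]
The moments of the last term are bounded uniformly in $z$, because $a$ is bounded.
So for small $\delta$, the $L^k$ norms of $K$ and its derivatives at
$\bar U_1-z-\bar U_1'$ decay faster than any power of $|z|$, with constants
polynomial in $(x,e_1)$. All other factors and their derivatives grow polynomially.
Thus every derivative of \eqref{eq:subst} has $L^k$ norm at most
$\ell^C(1+|x|+|e_1|+|e_2|)^C$.

At $(\delta,e_1,e_2)=0$, the process $U'$ does not depend on $z$, and
\eqref{eq:subst} equals the stated main term. Since
$\delta+\|e_j\|_k\le C\ell h^{1/4}$, the first bound in \eqref{eq:R} follows.

For the second bound it suffices to show that the first-order Taylor terms are
centred. This is clear for $e_1$ and $e_2$, which are centred and independent of
$W$. At the origin, $U$ and $U'$ are linear in $W$ and $W'$. If $\partial_\delta$
acts on a factor other than $K$, it produces a linear form in $(z,U,U')$.
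Integration against the kernel replaces $z$ by $\bar U_1-\bar U_1'$, so the result
is centred. If $\partial_\delta$ acts on $K$, integration by parts in $z$ leaves a
multiple of $\tr\partial_x\bar U_1'$, which is linear in $W'$ and hence centred.

Finally, the variables $\mathcal R-\E[\mathcal R\mid X_0]$ of successive blocks are
martingale differences. Together with \eqref{eq:mix}, this bounds the last norm in
\eqref{eq:R} by $\ell^C(h^{1/4}N^{-1/2}+h^{1/2}T^{-1/2})\le\ell^Cn^{-1/2}$.
\end{proof}

Let $s_i$ be the starting time of the $i$th cell, and put
\[
M(\theta)=\sum_\kappa\Big\langle w_\kappa,\frac1J\sum_{i=1}^J
\{D_{\kappa,i}-\Gamma_\kappa(X_{s_i},X'_{s_i},\theta)\}\Big\rangle .
\]
We can write $\bar X_4-\bar X_3=\int_0^\tau\varphi\,\dd X$. Here $0\le\varphi\le1$,
$\varphi=0$ on $[0,2mh]$, and $\varphi=1$ on $[3mh,\tau-mh]$. Put
\[
\sigma_n=\frac1\tau\int_0^\tau\varphi\,\dd t\to1,\qquad
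\Upsilon=\frac1\tau\Big(\int_0^\tau\varphi\,a(X_t)\dd W_t+\bar\epsilon_4-\bar\epsilon_3\Big).
\]
The corresponding stochastic integral for $X'$ disappears under $\E'$, since the
other factors in \eqref{eq:bracket} are determined at time $2mh$. Lemma
\ref{lem:loc} therefore gives
\begin{align}
G^\alpha&=M+\nu_\theta(X_0)\sum_\kappa w_\kappa(X_0,\theta)\Gamma_\kappa(X_0,X_0,\theta)
+\mathcal R^\alpha,\label{eq:decA}\\
G^\beta&=\langle w_0,1\rangle\Upsilon
+\sigma_n(\nu_\theta w_0)(X_0,\theta)\{b(X_0,\beta^\star)-b(X_0,\beta)\}
+\mathcal R^\beta,\label{eq:decB}\\
\langle w_0,1\rangle&=(\nu_\theta w_0)(X_0,\theta)+\mathcal R^0,\label{eq:dec0}
\end{align}
with remainders which satisfy \eqref{eq:R}. The function
$\nu_\theta w_0=\phi(\cdot/R_n)\partial_\beta b^Tc^{-1}$ and its
$\theta$-derivatives have polynomial growth uniformly in $n$. Also
$\|\Upsilon\|_k\le C\tau^{-1/2}$.

\begin{lemma}\label{lem:M}
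The variables $M$ of successive blocks are martingale differences. A derivative of
$M$ of order $j\ge0$ in $\alpha$, and of any order in $\beta$, has $L^k$ norm at
most $Cp^{j/2}J^{-1/2}$.
\end{lemma}

\begin{proof}
Make the substitution used in \eqref{eq:subst}, and fix $X_0$, $\bar\epsilon_1$ and
$z$. The terms of the sum over $i$ are martingale differences for the filtration of
$(W,W',\epsilon)$, and so are their $\theta$-derivatives. The other factors are
determined before the first cell. This proves the first claim.

The variable $D_{\kappa,i}$ depends on $X'$ through $X'_{s_i+t}-X'_{s_i}$,
$t\le2r^2$. Derivatives of this process in $\alpha$ alone are $O(r)$ in $L^k$,
uniformly in $t$. A derivative of $X'$ which involves $\beta$ is $O(\tau)$ on the
block, so the corresponding derivative of the increments is $O(r^2+r\tau)$. Apply
the chain rule and Proposition \ref{pro:select}(iii). A factor of the first kind
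costs $C\sqrt p$, and there are at most $j$ of them. A factor of the second kind
costs $C\sqrt p\,(r+\tau)\le C$, since $p\le Ch^{-1/2}$.

Burkholder's inequality now bounds the derivative of the average over $i$ by
$Cp^{j/2}J^{-1/2}$, up to a polynomial in $x'$. The derivatives of $w_\kappa$ and
$\nu_\theta$ are bounded. The kernel decays in $z$ as in the proof of Lemma
\ref{lem:loc}. H\"older's and Minkowski's inequalities finish the proof.
\end{proof}

The next lemma takes the place of a balance condition.

\begin{lemma}\label{lem:bias}
$|\E G(\theta^\star)|\le\ell^Cn^{-1/2}$.
\end{lemma}

\begin{proof}
The mean is linear in the kernel. First use the kernel $K^\star$. The noise of the
first pilot occurs nowhere else in $G$. By \eqref{eq:deconv}, integrating it out
leaves the factor $K^\circ((\bar X_1-\bar X_1')/\delta)$. At $\theta^\star$, the
paths $X$ and $X'$ are independent and have the same stationary law. Exchange them.
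Also exchange $\epsilon_\sB$ with $\epsilon_\sC$ in every cell, and the noise of
the third pilot with that of the fourth. This preserves the joint law, the kernel
factor and $\bar Y_2+\bar X_2'$. It reverses the sign of the last factor in
$G^\alpha$ and in $G^\beta$. So the mean is exactly zero.

Now use the kernel $K(\cdot,\theta^\star)-K^\star$. Its integral and first moment
vanish, and its size is $O(\sqrt{\ell/T})$ by Lemma \ref{lem:kernel}. The terms $M$
and $\langle w_0,1\rangle\Upsilon$ are centred. By Lemma \ref{lem:loc} with
$k^\circ=0$, the mean of the rest is at most
$\ell^Ch^{1/2}T^{-1/2}=\ell^Cn^{-1/2}$.
\end{proof}

\subsection{Uniform law of large numbers}

\begin{proposition}\label{pro:ULLN}
Uniformly on $\Theta_n$,
\begin{align*}
\partial_\alpha\mathbb P_NG^\alpha(\theta)&=B_n+o_P(1)+O_P(|\beta-\beta^\star|),&
\partial_\beta\mathbb P_NG^\alpha(\alpha^\star,\beta)&=o_P(r),\\
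\partial_\beta\mathbb P_NG^\beta(\theta)&=-\mathcal I+o_P(1)+O_P(|\beta-\beta^\star|),&
\partial_\alpha\mathbb P_NG^\beta(\theta)&=O_P(1).
\end{align*}
\end{proposition}

\begin{proof}
Use Sobolev's inequality in the coordinates
$(h^{-1/4}(\alpha-\alpha^\star),\beta)$. Since $h^{1/4}\sqrt p\le C$ and
$NJ\asymp n/p$, Lemma \ref{lem:M} gives
\[
\sup_{\Theta_n}|\partial_\alpha\mathbb P_NM|=O_P(p/\sqrt n)=O_P(T^{-1/2}),\qquad
\sup_{\Theta_n}|\partial_\beta\mathbb P_NM|=O_P(\sqrt{p/n})=O_P(rT^{-1/2}).
\]
By \eqref{eq:R}, the derivatives of $\mathbb P_N\mathcal R^\alpha$ and
$\mathbb P_N\mathcal R^\beta$ are uniformly $O_P(\ell^Ch^{1/2})$. This is $o_P(r)$
by \eqref{eq:slack}. By \eqref{eq:Gb}, the same bound holds for the average of the
$\beta$-derivative of the middle term of \eqref{eq:decA} at $\alpha^\star$. By
Lemma \ref{lem:cell}, the $\alpha$-derivative of that term is
\[
\nu_\theta(X_0)\sum_\kappa\mathsf m_\kappa(X_0)w_\kappa(X_0)^{\otimes2}+O(\ell^Ch^{1/4}).
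\]
As $\nu_\theta$ is Lipschitz in $\theta$, \eqref{eq:mix} gives the first line.

The first term of \eqref{eq:decB} and its derivatives are martingale differences of
size $O(\tau^{-1/2})$, by \eqref{eq:dec0}. Their averages are therefore uniformly
$O_P(T^{-1/2})$. Applying \eqref{eq:mix} to the derivatives of the middle term of
\eqref{eq:decB}, and using $R_n\to\infty$, we obtain the second line.
\end{proof}

\subsection{Asymptotic normality}

At $\theta^\star$, attach to each block the vector $Z=(Z^\epsilon,Z^\alpha,Z^\beta)$
given by
\begin{gather*}
Z^\epsilon=L^{-1/2}\vech\Big\{\sum_{i=1}^L(\epsilon_i^{\otimes2}-\Lambda)
-\frac12\sum_{i=1}^{L-1}(\epsilon_i\epsilon_{i+1}^T+\epsilon_{i+1}\epsilon_i^T)\Big\},\\
Z^\alpha=\sqrt{L/p}\,M,\qquad
Z^\beta=\tau^{-1/2}(\partial_\beta b^Ta^{-1})(X_0)\,(W_\tau-W_0),
\end{gather*}
and let $\Sigma_n=\Var Z^\alpha$.

\begin{proposition}\label{pro:CLT}
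We have
\[
\sqrt{n/p}\;\mathbb P_NG^\alpha(\theta^\star)=\sqrt N\,\mathbb P_NZ^\alpha+o_P(1),\qquad
\sqrt T\;\mathbb P_NG^\beta(\theta^\star)=\sqrt N\,\mathbb P_NZ^\beta+o_P(1).
\]
The matrices $\Sigma_n$ and $\Sigma_n^{-1}$ are bounded, and
\[
\sqrt N\,\mathbb P_N(Z^\epsilon,\Sigma_n^{-1/2}Z^\alpha,Z^\beta)
\cl N\big(\mathbf 0,\diag(\mathcal W,I_{d_1},\mathcal I)\big).
\]
\end{proposition}

\begin{proof}
\textbf{(Step 1):} At $\theta^\star$ the middle terms of \eqref{eq:decA} and
\eqref{eq:decB} vanish, and the first terms are centred. By Lemma \ref{lem:bias} and
\eqref{eq:R}, the averages of $\mathcal R^\alpha$ and $\mathcal R^\beta$ are
$O_P(\ell^Cn^{-1/2})$. By \eqref{eq:slack} this is $o_P(\sqrt{p/n})$, and hence also
$o_P(T^{-1/2})$. By \eqref{eq:dec0} and $m/L\to0$, the martingale difference
$\sqrt\tau\langle w_0,1\rangle\Upsilon-Z^\beta$ tends to zero in $L^2$. Here we use
$\|\bar\epsilon_j\|_k/\sqrt\tau=O(1/\ell)$. This proves both expansions.

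All moments of $Z$ are bounded, by Lemma \ref{lem:M}. Direct computation gives
$\Var Z^\epsilon\to\mathcal W$ and $\Var Z^\beta=\mathcal I$. The vectors
$Z^\epsilon$ and $Z^\beta$ are independent.

\textbf{(Step 2):} Let $Q$ be as in Lemma \ref{lem:cell} and centred, and let
$Q^{(i)}$ be its value on the $i$th cell. By orthogonality of martingale differences
and Lemma \ref{lem:loc},
\begin{align}
\E\Big[M\sum_iQ^{(i)}\Bigm|X_0\Big]
&=\sum_\kappa\E\Big[\Big\langle w_\kappa,\frac1J\sum_i
\Gamma_\kappa^Q(X_{s_i},X'_{s_i},\theta^\star)\Big\rangle\Bigm|X_0\Big]\notag\\
&=\nu(X_0)\sum_\kappa w_\kappa(X_0)\Gamma_\kappa^Q(X_0,X_0,\theta^\star)+o(1)
\label{eq:cov}
\end{align}
in every $L^k$. In the last line $\Gamma_\kappa^Q$ may be replaced by its frozen
version.

First let $Q$ be a coordinate of the standardised increment of $W$ over the whole
cell. By the Cameron--Martin formula, the frozen value is a derivative of
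\eqref{eq:BM} in $\mathsf b$ at $S=S'$ and $\mathsf b=\mathsf b'=0$. It is therefore
zero. Increments of $W$ outside the cells are conditionally uncorrelated with $M$.
Hence $\E[Z^\alpha(Z^\beta)^T]\to0$.

Next let $Q$ range over the entries of $\mathsf Q=\mathcal N^{\otimes2}-I_d$, where
$\mathcal N$ is the standardised increment of $W$ over $[(o+p/2)h,(o+p)h]$. In the
frozen model, $\mathcal N$ enters only the first product in \eqref{eq:D}, through
the factor $\exp(\ii ru_\kappa^Ta\mathcal N/\sqrt2)$. So the frozen value is
$-\frac12r^2\mathsf m_\kappa(au_\kappa)^{\otimes2}$. Define $Z'\in\R^{d_1}$ by
\[
Z'_j=-J^{-1/2}\sum_i\tr\{(a^{-1}\partial_{\alpha_j}c\,a^{-1})(X_0)\,\mathsf Q^{(i)}\}.
\]
Its variance is bounded, and \eqref{eq:cov} gives $\E[\sqrt JMZ'^T]=B_n+o(1)$. By
the Cauchy--Schwarz inequality, $\Sigma_n^{-1}$ is bounded.

\textbf{(Step 3):} We show that $\E[Z^\alpha(Z^\epsilon)^T]\to0$. Define $G^\circ$
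and $M^\circ$ from $G^\alpha$ and $M$ by using the kernel factor
$K^\circ((\bar X_1-\bar X_1')/\delta)$. The Schwartz seminorms of
$K-K^\circ(\cdot-\bar\epsilon_1/\delta)$ are $O(1/\ell)$ in $L^k$. The proof of
Lemma \ref{lem:M} is conditional on $\bar\epsilon_1$, so it gives
$\sqrt J\|M-M^\circ\|_2\to0$. The proof of Lemma \ref{lem:loc} with $e_1=0$ gives
$\sqrt J\|G^\circ-M^\circ\|_2\le\ell^C/\sqrt p\to0$. It remains to consider
$\sqrt JG^\circ$.

The terms of $Z^\epsilon$ which involve a pilot index have total variance
$O(m/L)\to0$. A term which involves an index not used by $G^\circ$ is uncorrelated
with $G^\circ$. Each remaining term lies within a single set $\sA$, $\sB$ or $\sC$,
because these sets are not adjacent. The sum of the remaining terms is invariant
under the exchange in Lemma \ref{lem:bias}, whereas $G^\circ$ changes sign. Their
covariance is thus zero.

\textbf{(Step 4):} The vectors $Z$ of successive blocks are martingale differences
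with bounded moments. By \eqref{eq:mix}, $\mathbb P_NZ^{\otimes2}-\Var Z\to0$ in
probability. The martingale central limit theorem \cite[Theorem 3.2]{HH80} completes
the proof.
\end{proof}

\subsection{Proofs of results in Section 3.1}

\begin{proof}[Proof of Lemma \ref{lem:init}]
Let $t_j$ be the starting time of the $j$th group. For $i=1,2$, the difference
$\check Y_{j+i}-\check Y_j$ is the sum of an integral $\int\varphi_i\,\dd X$ and of
a noise term with variance $2\Lambda/m$. The weights satisfy
$\int\varphi_1=\Delta$ and $\int\varphi_2^2-\int\varphi_1^2=\Delta$. It\^o's formula
gives the following facts, with errors measured in $L^k$.
\begin{itemize}
\item $Q_j=O(1)$, and its conditional mean at time $t_j$ is $c(X_{t_j})+O(\Delta)$.
\item $\Delta^{-1}(\check Y_{j+1}-\check Y_j)=O(\Delta^{-1/2})$, and its conditional
mean at time $t_j$ is $b(X_{t_j})+O(\Delta)$.
\item $\check Y_{j-1}-X_{t_j}=O(\Delta^{1/2})$, and its conditional mean at time
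$t_{j-1}$ is $O(\Delta)$.
\end{itemize}
After centring, the sums over each residue class of $j$ modulo $4$ are martingales.
Subtract from each contrast its value at the true parameter, and divide by the
number of terms. By ergodicity and Sobolev's inequality, the results converge
uniformly, with two derivatives, to $\nu(|c(\cdot,\alpha)-c|^2)$ and
$\nu(|b(\cdot,\beta)-b|^2)$. Condition (A3) gives consistency, and a nonsingular
limiting Hessian at $\alpha^\star$.

The terms of the gradient at $\alpha^\star$ are multiples of
$\tr[\partial_{\alpha_i}c(\check Y_{j-1})\{Q_j-c(\check Y_{j-1})\}]$. They are
$O(1)$, and their conditional mean at time $t_{j-1}$ is $O(\Delta)$. Hence
$\tilde\alpha_n-\alpha^\star=O_P(\Delta+\sqrt{\Delta/T})=o_P(h^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound on $\hat p_n$ is Proposition \ref{pro:select}(ii).

\textbf{(Step 1):} Let $\mathsf D_n=\diag(\sqrt{n/p}\,I_{d_1},\sqrt T\,I_{d_2})$ and
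$\mathsf J_n=\diag(B_n,-\mathcal I)$. The ratio of the two rates is $1/r$. Move from
$\theta^\star$ to $(\alpha^\star,\beta)$, and from there to $\theta$. For any
$\eta_n\to0$, Proposition \ref{pro:ULLN} gives
\begin{equation}\label{eq:lin}
\mathsf D_n\mathbb P_NG(\theta)=\mathsf D_n\mathbb P_NG(\theta^\star)
+(\mathsf J_n+o_P(1))\,\mathsf D_n(\theta-\theta^\star),
\end{equation}
uniformly on $\Theta_n\cap\{|\beta-\beta^\star|\le\eta_n\}$. The first term on the
right is $O_P(1)$. So with probability close to one, the map
$t\mapsto t-\mathsf J_n^{-1}\mathsf D_n\mathbb P_NG(\theta^\star+\mathsf D_n^{-1}t)$
sends a large fixed ball into itself. By Brouwer's theorem, $\mathbb P_NG$ has a
zero with $\mathsf D_n(\theta-\theta^\star)=O_P(1)$.

Since $\sqrt{p/n}=o(h^{1/4})$, Lemma \ref{lem:init} shows that this zero is among
those considered in the definition of $\hat\theta_n$. Hence $\hat\beta_n$ is
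consistent, and $\hat\theta_n\in\Theta_n$ with probability tending to one. Then
\eqref{eq:lin} yields
\begin{equation}\label{eq:theta}
\mathsf D_n(\hat\theta_n-\theta^\star)
=-\mathsf J_n^{-1}\mathsf D_n\mathbb P_NG(\theta^\star)+o_P(1).
\end{equation}

\textbf{(Step 2):} By \eqref{eq:U} and (A2), the correction term in $\hat\Lambda_n$
has $\theta$-derivative $O(h)$. Replacing $\hat\theta_n$ by $\theta^\star$ in it
costs $O_P(hT^{-1/2})=o_P(n^{-1/2})$. By mixing, the average of
$\frac12(X_{(i+1)h}-X_{ih})^{\otimes2}$ differs from the correction at
$\theta^\star$ by $O_P(hT^{-1/2})$. Conditioning on $X$ shows that the cross terms
between $X$ and $\epsilon$ contribute $O_P(\sqrt{h/n})$. The products of errors
across block boundaries contribute $O_P((nL)^{-1/2})$. Therefore
\begin{equation}\label{eq:Lambda}
\sqrt n\,\vech(\hat\Lambda_n-\Lambda)=\sqrt N\,\mathbb P_NZ^\epsilon+o_P(1).
\end{equation}

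\textbf{(Step 3):} Proposition \ref{pro:ULLN} gives $\hat B_n=B_n+o_P(1)$. By
\eqref{eq:decA}, \eqref{eq:R} and Lemma \ref{lem:cell},
\[
J\,\E\sup_{\Theta_n}|G^\alpha-M|^2\le J\ell^Ch^{1/2}\le\ell^C/p\to0 .
\]
By Lemma \ref{lem:M} and Sobolev's inequality,
\[
J\,\mathbb P_N|M(\hat\theta_n)-M(\theta^\star)|^2
=O_P\big(p|\hat\alpha_n-\alpha^\star|^2+|\hat\beta_n-\beta^\star|^2\big)=O_P(1/T).
\]
With \eqref{eq:mix}, this gives $\hat V_n=B_n^{-1}\Sigma_nB_n^{-1}+o_P(1)$. The
theorem now follows from \eqref{eq:theta}, \eqref{eq:Lambda} and Proposition
\ref{pro:CLT}, by passing to subsequences along which $B_n$ and $\Sigma_n$ converge.
\end{proof}

\subsection{Proofs of results in Section 3.2}

If $H_P^2(t)\le C\omega(|t|)$ near $0$, subadditivity gives, for all $t$ and all
small $s>0$,
\begin{equation}\label{eq:sub}
H_P^2(t)\le C(1+|t|/s)^2\omega(s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
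(i) Let $\xi=\Lambda^{-1/2}\epsilon_1$. Since
$\tilde\Lambda-\Lambda=O_P(\sqrt h)$, with probability tending to one we can write
$v_l^T\epsilon_1=\sigma\xi^l+\xi'$. Here $\sigma$ lies in a fixed compact subset of
$(0,\infty)$, the variable $\xi'$ is independent of $\xi^l$, and $\E\xi'^2\le r^2$
for all $p\in\mathcal P$. The law $P$ of $\sigma\xi^l$ satisfies
$H_P^2\asymp\omega$ on a fixed interval $(0,t_0]$, by (N$_\omega$) and
\eqref{eq:sub}.

Take $\rho=0$. Apply \eqref{eq:Hexp} at $t=\eta r$, with $\eta$ a small constant. It
gives $\lambda\le CH_f^2(\eta r)\le CH_P^2(\eta r)\le C\omega(r)$. By convexity and
\eqref{eq:sub}, the squared Hellinger distance between $f$ and $P$ is at most
$\E H_P^2(\xi'+r\zeta_1)\le C\omega(r)$. Thus
$H_f(t)\ge H_P(t)-C\sqrt{\omega(r)}$. As
$\omega(t)\ge(t/r)^{\gamma_0}\omega(r)$ for $t\ge r$, there is a constant $A_0$ such
that
\[
H_f^2(t)\ge C^{-1}\omega(r)(t/r)^{\gamma_0},\qquad A_0r\le t\le t_0 .
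\]
By \eqref{eq:Hvar} this extends to $t\le2R$, because $\omega(r)r^{-\gamma_0}$ is
bounded. For $t<A_0r$, choose an integer $j$ with $A_0r\le jt\le2A_0r$. Then
$H_f^2(t)\ge H_f^2(jt)/j^2\ge C^{-1}\omega(r)(t/r)^2$. In view of \eqref{eq:Hexp},
we have shown that $\lambda\asymp\omega(r)$ and that \eqref{eq:star} holds.

We have $t^2/C\le\omega(t)\le Ct^{\gamma_0}$, the lower bound being a consequence of
\eqref{eq:sub}. So $p_n$ lies between a positive power of $1/h$ and $Ch^{-1/2}$. For
$p\ge p_n$ we have $p\,\omega(r)\ge p/p_n$. Proposition \ref{pro:select}(i) then
gives $\hat p_n\le Cp_n$.

Conversely, for a selected candidate, the proof of Proposition
\ref{pro:select}(iv) shows that $|\Phi(z)|\ge0.9$ for some $z$. Adding $\pi/u$ to
all coordinates of $z$ changes the sign of $\Phi$. Bounding total variation by
Hellinger distance, we get $1/C\le qH_f^2(\pi/u)\le Cp\,\omega(r)$. Since
$p\,\omega(r)\le p/p_n$ for $p\le p_n$, it follows that $\hat p_n\ge p_n/C$.

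(ii) Fisher information is lower semicontinuous under weak convergence
\cite[Section 4.4]{H81}. So, given $A_3$, we can fix $\rho=1/j$ such that
$v^T\epsilon_1+\rho\mathcal N_1$ has information larger than $2A_3$ whenever $v$ is
the limit of one of the $v_l$. By semicontinuity again, $I_f\ge A_3$ for all $l$ and
$p\in\mathcal P$, with probability tending to one. By \eqref{eq:gauss} and
Proposition \ref{pro:select}(i), $\hat p_n\le2(A_2/A_3)^{1/2}h^{-1/2}$. Here $A_2$
does not depend on $\rho$, and $A_3$ is arbitrary.

(iii) An atom of $F$ gives $\sup f\ge1/(Cr)$ for $\rho=0$. Since
$\sup f\le\int|f'|\le\sqrt{I_f}$, we have $\lambda\ge1/C$. So $p\lambda\ge\ell^3$
for the smallest $p\in\mathcal P$, and Proposition \ref{pro:select}(i) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:atom}]
Modify the construction as follows. Replace $\ell$ by the constant $4$, take $p=4$,
and fix $R_n$ at a value for which
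$\mathcal I'=\nu(\phi(\cdot/R_n)\partial_\beta b^Tc^{-1}\partial_\beta b)$ is
positive definite. Alternatively, take $w_0=\partial_\beta b^Tc^{-1}$, which needs
no tuning and gives $\mathcal I'=\int\partial_\beta b^Tc^{-1}\partial_\beta b\,\nu^2\dd x$.
Let $\chi_\kappa(y)=e^{\ii u_\kappa^Ty}$, with $u_\kappa$ chosen as follows.

Fix small balls $\mathcal B_\kappa$ around the coordinate vectors and their pairwise
sums. Let $u_\kappa\in h\mathbf Z^d\cap r^{-1}\mathcal B_\kappa$ maximise the
average of $\cos u^T(Y_{2i+1}-Y_{2i})$ over the time interval $[0,1]$. By the
Azuma--Hoeffding inequality, this average equals
\[
|\widehat F(u)|^2\int_0^1e^{-hu^Tc(X_t)u/2}\dd t+o_P(1),
\]
uniformly in $u$. By Wiener's lemma, the mean of $|\widehat F|^2$ over
$r^{-1}\mathcal B_\kappa$ tends to $\sum_xF(\{x\})^2>0$. As $\widehat F$ is
Lipschitz, $|\widehat F(u_\kappa)|\ge1/C$ with probability tending to one. Since
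$\mu_\kappa(S)=\widehat F(u_\kappa)e^{-hu_\kappa^TSu_\kappa/2}$, the matrix
$B_n^{-1}$ is again bounded.

The $j$th derivatives of $\chi_\kappa$ and $\Phi_\kappa$ are now $O(r^{-j})$. So
Lemma \ref{lem:kernel} and Lemmas \ref{lem:cell}--\ref{lem:bias}, which do not use
\eqref{eq:slack}, hold with constants in place of $\ell^C$. Now $N\asymp n/L$ and
$\sigma_n\ge3/4$. Put $t_1=\sqrt n(\alpha-\alpha^\star)$ and
$t_2=\sqrt T(\beta-\beta^\star)$. The estimates in Proposition \ref{pro:ULLN} and in
Step 1 of Proposition \ref{pro:CLT} give, on the same set as \eqref{eq:lin},
\begin{align*}
\sqrt n\,\mathbb P_NG^\alpha(\theta)&=O_P(1)+(B_n+o_P(1))t_1+O_P(1)t_2,\\
\sqrt T\,\mathbb P_NG^\beta(\theta)&=O_P(1)+o_P(1)t_1-(\sigma_n\mathcal I'+o_P(1))t_2 .
\end{align*}
This system is asymptotically block triangular, and its diagonal blocks have bounded
inverses. Apply Brouwer's theorem on a product of two balls, choosing the radius for
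$t_2$ first. As in Step 1 of the proof of Theorem \ref{thm:main}, the selected zero
exists and satisfies $(t_1,t_2)=O_P(1)$. Let $\alpha_n^\circ$ be its first
component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\textbf{(Step 1):} Let $\alpha=\alpha^\star+se$. The transition density of $X$ is
positive and continuously differentiable in $s$. Let $\dot l_t(x,y)$ be the
$s$-derivative of its logarithm. Malliavin integration by parts \cite{Go02}
represents $\dot l_t(x,X_t)$ as $t^{-1}$ times the conditional mean, given $X_t$, of
the Skorokhod integral of
\[
a(X_{t'},\alpha)^{-1}\partial_xX_{t'}(\partial_xX_t)^{-1}\partial_sX_t,\qquad0\le t'\le t .
\]
By (A1), the Malliavin--Sobolev norms of $\partial_sX_t$ are $O(\sqrt t)$. Those of
the integrand, as an element of $L^2[0,t]$, are thus $O(t)$. Meyer's inequality
gives
\begin{equation}\label{eq:score}
\E_x|\dot l_t(x,X_t)|^k\le C(1+|x|)^C,\qquad t\le1 .
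\end{equation}

Let $q_0$ be the power of $2$ with $q_0\le p_n<2q_0$. Adding observations, we may
assume that $q_0$ divides $n$. For each power of two $q\le q_0$, put
$S_q=\sum_i\dot l_{qh}(X_{iqh},X_{(i+1)qh})$. Its terms are martingale differences,
so $\|S_q\|_2^2\le Cn/q$. The probability of an event $E$ determined by $Y$ is
absolutely continuous in $s$, with derivative $\E[1_ES_1]$. We shall prove that, for
almost every small $s$,
\begin{equation}\label{eq:info}
\|\E[S_1\mid Y]\|_2\le C\sqrt{n/p_n}.
\end{equation}
The total variation distance between $P_{\alpha^\star}$ and $P_{\alpha_n}$ is then
at most $C\eta$. Choose $\eta$ so that this is at most $1/2$. The two probabilities
in the theorem then have sum at least $1/2$, which proves the claim. For $p_n=1$,
\eqref{eq:info} holds for every $F$ by Jensen's inequality.

\textbf{(Step 2):} Fix $2\le q\le q_0$. Write $S_{q/2}-S_q=\sum_i\Xi_i$, where
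\[
\Xi_i=\dot l_{qh/2}(x,x')+\dot l_{qh/2}(x',x'')-\dot l_{qh}(x,x'')
\]
and $x,x',x''$ are the values of $X$ at the start, the midpoint and the end of
$[iqh,(i+1)qh]$. Differentiating the Chapman--Kolmogorov equation gives
$\E[\Xi_i\mid x,x'']=0$. By \eqref{eq:score} and Fubini's theorem, this is valid for
almost every $s$.

Let $\mathcal F_q$ be generated by $Y$ and $(X_{iqh})_i$, and put
$\bar\Xi_i=\E[\Xi_i\mid\mathcal F_q]$. Given the grid values, the pieces of the path
together with their $q$ observations are independent. So $\bar\Xi_i$ depends only on
$x$, $x''$ and the observations in its own interval, and the $\bar\Xi_i$ are
orthogonal.

Fix $i$ and omit it from the notation. Let $P_X$ be the conditional law of these $q$
observations given $X$. Let $P_x^0$ be the law of $(x+\epsilon_k)_{k\le q}$, and put
$\mathsf h^2=\int(\sqrt{\dd P_X}-\sqrt{\dd P_x^0})^2$. Then
$\mathsf h^2\le2\sum_kH_F^2(X_{(iq+k)h}-x)$. By \eqref{eq:sub} and \eqref{eq:pn},
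\[
\|\mathsf h^2\|_2\le C\varrho,\qquad
\varrho:=q\,\omega(\sqrt{qh})\le(q/p_n)^{1+\gamma_0/2}.
\]
For $A\ge1$ let $g=\bar\Xi\,1\{|\bar\Xi|\le A\}$. The integral $\int g\,\dd P_x^0$
is a function of $(x,x'')$, so it is orthogonal to $\Xi$. With
$\dd P_X-\dd P_x^0=2\sqrt{\dd P_X}(\sqrt{\dd P_X}-\sqrt{\dd P_x^0})-(\sqrt{\dd P_X}-\sqrt{\dd P_x^0})^2$,
we obtain
\[
\E g^2=\E\Big[\Xi\int g\,\dd(P_X-P_x^0)\Big]
\le2\|\Xi\mathsf h\|_2\|g\|_2+A\,\E[|\Xi|\mathsf h^2]
\le C\sqrt\varrho\,\|g\|_2+CA\varrho .
\]
Hence $\E g^2\le CA\varrho$. By \eqref{eq:score},
$\E\bar\Xi^2\le CA\varrho+C(k)A^{-k}$ for every $k$. Take $A=\varrho^{-\eta'}$ with
$\eta'>0$ small, and then $k$ large. This gives
$\E\bar\Xi^2\le C\varrho^{1-\eta'}\le C(q/p_n)^{1+\gamma_0/4}$.

\textbf{(Step 3):} There are $n/q$ intervals at level $q$. Summing over the dyadic
levels, we get
\[
\|\E[S_1\mid Y]\|_2\le\|S_{q_0}\|_2+\sum_q\|\E[S_{q/2}-S_q\mid\mathcal F_q]\|_2
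\le C\sqrt{\frac n{p_n}}\Big(1+\sum_q(q/p_n)^{\gamma_0/8}\Big).
\]
The last sum is geometric and bounded. This proves \eqref{eq:info}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Squared Hellinger distance is subadditive over independent coordinates. Together
with \eqref{eq:sub}, this shows that (N$_\omega$) implies the hypothesis of Theorem
\ref{thm:lower}. The first statement then follows from Theorem \ref{thm:rate}(i)
and Proposition \ref{pro:atom}.

Let $d=1$. If the Fisher information is finite, then $H_F^2(t)\le Ct^2$, and
\eqref{eq:Hvar} gives (N$_\omega$) with $\omega(t)=t^2$. If it is infinite, then
$\hat p_n=o_P(h^{-1/2})$, by Theorem \ref{thm:rate}(ii) when $\Lambda>0$ and by
Theorem \ref{thm:rate}(iii) when $\Lambda=0$.
\end{proof}

\end{document}
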